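# Decompounding across all time scales: exact minimax risk and phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ increments of length $\Delta$ of a compound Poisson process whose Lévy density is unknown, compactly supported and Sobolev smooth. We show that consistent estimation is possible exactly when $n\Delta\to\infty$ and $\log^+\Delta=o(\log n)$. In this range we determine the asymptotic minimax risk, with its exact constant at every scale but one. There are two phase transitions. At $\Delta\sim\log n/(\lambda(1+\rho))$, where $\lambda$ is the intensity and $\rho$ is the Chernoff index of the jump law, the rate changes from polynomial to logarithmic. At $\Delta\sim\log n/\lambda$, the constant is multiplied by $2s+1$, where $s$ is the smoothness. A single estimator is efficient across these regimes.

## 1. Introduction

Consider a compound Poisson process with Lévy density $\nu$ and intensity $\lambda=\int\nu$, sampled with step $\Delta=\Delta_n$ up to time $T=n\Delta$. Its increments $Z_1,\dots,Z_n$ are independent with law
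$$P_\nu=e^{-\lambda\Delta}\delta_0+p(x)\,dx,\qquad p=e^{-\lambda\Delta}\sum_{j\ge1}\frac{\Delta^j\nu^{*j}}{j!}.$$

Duval and Hoffmann [1] asked how statistical information depends on the scale $\Delta$, what happens between the microscopic and Gaussian regimes, and whether one procedure can be efficient at all scales. They treated a one-parameter model with jumps $\pm1$. We answer these questions when the whole Lévy density is unknown.

### Previous results

Recovering the jump law is called decompounding [2, 3].

* For bounded $\Delta$, the minimax squared $L^2$ risk under smoothness $s$ has order $T^{-2s/(2s+1)}$. See Duval [4] for $\Delta\to0$, and Coca [5] for an adaptive estimator covering both high and low frequency. Other fixed counting laws are treated in [6].
* For growing $\Delta$, the best upper bound I know is that of Duval and Kappus [7]. With known unit intensity, and without assuming bounded jumps, their estimator remains consistent in regimes with $\Delta<\frac14\log T$. They describe it as "presumably rate optimal" there.
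* Duval [8] showed that nonparametric estimation is impossible when $\Delta$ grows like a power of $T$.

These results leave open the minimax rate for growing $\Delta$, and even consistency between logarithmic and polynomial scales. To my knowledge, the exact constant is new even for fixed $\Delta$.

### Results

Write $I=[-1,1]$ and let $\|\cdot\|$ be the $L^2$ norm. Put
$$M_f(z)=\int e^{zx}f(x)\,dx,\quad \mathcal Ff(u)=M_f(iu),\quad \lambda_f=M_f(0),\quad |f|_s^2=\frac1{2\pi}\int|u|^{2s}|\mathcal Ff|^2du .$$
Fix $s>1$ and $L,\Lambda>0$. The set
$$\mathcal N=\{\nu\in H^s(\mathbb R):\ \nu\ge0,\ \operatorname{supp}\nu\subset I,\ |\nu|_s\le\Lambda\}$$
is convex, and compact in both $L^2$ and the uniform norm.

Call $\nu$ *two-sided* if it charges both half-lines. Then $M=M_\nu$ has a unique real minimiser $\theta$. Define the Chernoff index $\rho$ and two thresholds by
$$\rho=\frac{M(\theta)}\lambda\in(0,1],\qquad \tau_1=\frac1{\lambda(1+\rho)},\qquad \tau_2=\frac1\lambda .$$

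Next define
$$\sigma^2(x)=\frac{e^{2\lambda\Delta}p(x)}{n\Delta^2},\qquad S=\int_I\sigma^2,\qquad K=\frac{\log n}{\log(\Delta\log n)},$$
with the convention $K=0$ if $\Delta<1$. With $g_W(u)=(1-|u/W|^s)_+$, set
$$r(\nu)=\inf_{W>0}\Big\{L^2W^{-2s}+\frac1\pi\int_I\sigma^2(x)\int_{K/\sqrt{1-x^2}}^\infty g_W(u)^2\,du\,dx\Big\}.\tag{1}$$

The formula has a simple interpretation. The data act like an observation of $\nu$ in white noise of variance $\sigma^2(x)$, together with $K$ noiseless moments. At the point $x$, those moments reveal the frequencies below $K/\sqrt{1-x^2}$.

Fix $\nu_0\in\mathcal N$, positive on $(-1,1)$, with $|\nu_0|_s+L\le\Lambda$ and intensity $\lambda_0$. Let
$$\mathcal B_\delta=\{\nu\in\mathcal N:\ |\nu-\nu_0|_s\le L,\ \|\nu-\nu_0\|\le\delta\}.$$
Call $(\Delta_n)$ *admissible* if $T\to\infty$ and $\log^+\Delta=o(\log n)$.

**Theorem 1.** *Let $(\Delta_n)$ be admissible, with $\Delta/\log T\to\tau\in[0,\infty]$. For every sufficiently small fixed $\delta>0$,*
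$$\lim_{n\to\infty}\ \inf_{\hat\nu}\ \sup_{\nu\in\mathcal B_\delta}\frac{\mathbb E_\nu\|\hat\nu-\nu\|^2}{r(\nu)}=\begin{cases}1,&\tau\lambda_0<1,\\ 2s+1,&\tau\lambda_0>1.\end{cases}$$
*If $\tau\lambda_0=1$, all limit points lie in $[1,2s+1]$. If the class is restricted to the known intensity $\lambda_0$, the limit is $1$ for every $\tau$.*

*For each $\varepsilon>0$, one estimator, depending only on $(n,\Delta,s,L,\Lambda,\varepsilon)$, attains the displayed limit within a factor $1+\varepsilon$ for all $\nu_0$ and all $\tau\ne1/\lambda_0$.*

**Theorem 2.** *For small $\delta>0$, uniformly consistent estimation over $\mathcal B_\delta$ is possible if and only if $(\Delta_n)$ is admissible.*

Section 2 evaluates (1) and gives the following phase diagram.

| Scale | Asymptotic minimax risk |
|---|---|
| $\tau<\tau_1$ | $((2s+1)L^2)^{\frac1{2s+1}}\big(\frac{sS}{\pi(s+1)}\big)^{\frac{2s}{2s+1}}=T^{-\frac{2s}{2s+1}(1-\tau/\tau_1)+o(1)}$ |
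| $\tau=\tau_1$ | $r(\nu)$, which interpolates between the adjacent rows |
| $\tau_1<\tau<\tau_2$ | $L^2(2\log\log n/\log n)^{2s}$ |
| $\tau>\tau_2$ and $\log\Delta=o(\log n)$ | $(2s+1)L^2(\log(\Delta\log n)/\log n)^{2s}$ |
| $\Delta\ge n^\eta$ for some $\eta>0$ | bounded away from zero |

By (5) and (7) below, the first transition occurs in a window of bounded width:
$$\lambda(1+\rho)\Delta=\log n-(2s-\tfrac32)\log\log n+(2s+1)\log\log\log n+O(1).$$
The second occurs when zero increments stop appearing in the sample.

The results assume bounded two-sided jumps and $s>1$. The estimator adapts to the scale and to $\nu_0$, but uses $s$ and $L$.

The filter $g_W$ and the least favourable variance profile are Pinsker's [9], and the localisation of the prior follows Golubev and Nussbaum [10]. Polynomial methods for noisy moments appear in, for example, [11, 12]. Exponential weights were used in decompounding in [2].

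## 2. Preliminaries

**Convention.** We prove uniform statements by taking an arbitrary sequence $\nu=\nu_n\in\mathcal N$ and passing to subsequences. Thus we assume that $\nu_n$ converges to a two-sided limit, to which $\tau_1$ and $\tau_2$ refer. Constants $c,C,\eta>0$ do not depend on $n$ and may change from line to line. Except in Lemmas 1 and 5(b) and Section 7, $\Delta$ is as in Theorem 1.

### The noise level

For fixed $t_0$, uniformly in $|t|\le t_0$ and $\mu\in\mathcal N$,
$$|M_\mu(t+iu)|\le C(1+|u|)^{-s},\qquad\int(1+|u|)^{2s}|M_\mu(t+iu)|^2du\le C.\tag{2}$$
To see this, replace $e^{tx}$ by a smooth compactly supported function equal to it on $I$. Then $M_\mu(t+i\cdot)$ is the convolution of $\mathcal F\mu$ with a Schwartz function.

The density $\nu$ is bounded below on a fixed interval, and
$$M(t)^2-|M(t+iu)|^2=\iint(1-\cos u(x-y))\,e^{t(x+y)}\nu(x)\nu(y)\,dx\,dy.$$
Hence $|M(t+iu)|\le M(t)-c\min(u^2,1)$. For $z=t+iu$ it follows that
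$$e^{-\Delta M(t)}|e^{\Delta M(z)}-1|\le\begin{cases}e^{-c\Delta u^2},&|u|\le1,\\ C\Delta e^{-c\Delta}|u|^{-s},&|u|>1.\end{cases}\tag{3}$$

**Lemma 1.** *If $\Delta\to\infty$, then uniformly in $x\in\mathbb R$ and $|t|\le t_0$,*
$$p(x)=\frac{e^{-tx+\Delta(M(t)-\lambda)}}{\sqrt{2\pi\Delta M''(t)}}\Big[\exp\Big(-\frac{(x-\Delta M'(t))^2}{2\Delta M''(t)}\Big)+o(1)\Big].\tag{4}$$

*Proof.* Fourier inversion gives $p(x)=\frac{e^{-\lambda\Delta}}{2\pi}\int e^{-zx}(e^{\Delta M(z)}-1)\,du$. Substitute $u=v/\sqrt\Delta$, expand $M$ to second order at $t$, and use (3) for domination. ∎

Taking $t=\theta$ gives, uniformly on $I$ as $\Delta\to\infty$,
$$\sigma^2(x)\sim\frac{e^{\lambda(1+\rho)\Delta}\,e^{-\theta x}}{n\Delta^{5/2}\sqrt{2\pi M''(\theta)}}.\tag{5}$$
If instead $\Delta$ has a finite limit, then $T\sigma^2=e^{\lambda\Delta}\sum_{j\ge1}\Delta^{j-1}\nu^{*j}/j!$ converges uniformly on $\mathbb R$.

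In both cases $\sigma^2/S$ converges uniformly on $I$ to a continuous probability density $\varpi$. This density is positive wherever $\lim\nu_n$ is, and on all of $I$ if $\Delta\to\infty$. Moreover,
$$\sigma^2(y)\le CSe^{C|y|}\quad(y\in\mathbb R),\qquad S=T^{-1+\tau/\tau_1+o(1)}\quad\text{if }\tau<\infty.\tag{6}$$
If $\tau=\infty$, then $S\ge n$ eventually.

### The risk formula

Let $W_0=\max(S^{-1/(2s+1)},K)$, which tends to infinity. Along a subsequence,
$$SW_0^{2s+1}\to\alpha\in[1,\infty],\qquad K/W_0\to\beta\in[0,1].$$
Put $\Omega_\beta=\{(x,v):|x|<1,\ v>\beta/\sqrt{1-x^2}\}$ and substitute $W=wW_0$ in (1). If $\alpha<\infty$, then
$$W_0^{2s}r\to\Phi:=\min_{w>0}\Big\{L^2w^{-2s}+\frac\alpha\pi\iint_{\Omega_\beta}\varpi(x)g_w(v)^2\,dv\,dx\Big\}.\tag{7}$$
Indeed, the objectives converge locally uniformly and are uniformly large near $w=0$ and $w=\infty$.

If $\alpha=\infty$, then $\Delta\to\infty$ and $W_0=K$ eventually. The integral term vanishes for $w\le1$ and diverges for each $w>1$. So $W_0^{2s}r\to\Phi:=L^2$.

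When $\beta=0$, elementary minimisation gives the first row of the table. In all cases $r\asymp W_0^{-2s}$, and $r\ge1/T$ eventually.

The formulas for $\sigma^2$ also give a stability property for sequences $\mu\in\mathcal N$.

**(St)** *If $\|\mu-\nu\|\to0$ and $\Delta M_{\mu-\nu}\to0$ locally uniformly on $\mathbb R$, then $S(\mu)\sim S(\nu)$, $r(\mu)\sim r(\nu)$, and the limits $\varpi,\alpha,\beta$ agree.*

### Polynomials and extrapolation

Let $\mathcal P_k$ denote the polynomials of degree at most $k$. For fixed $a\in(0,1)$, write $\|q\|_a=\sup_{[-a,a]}|q|$.

**Lemma 2.**

(a) *The coefficients of $q\in\mathcal P_k$ are bounded by $C^{k+1}\|q\|_{L^2(I)}$. For fixed $\varepsilon>0$ and $|u|\le(1-\varepsilon)k$, the function $e^{iux}$ is within $Ce^{-ck}$ of $\mathcal P_k$, uniformly on $I$.*

(b) *For $f\in L^2(\mathbb R)$ and $|y|<1$,*
$$\limsup_{k\to\infty}\ \operatorname{dist}^2_{L^2(I)}\big(\sqrt k f(k(\cdot-y)),\mathcal P_k\big)\le\frac1{2\pi}\int_{|v|>1/\sqrt{1-y^2}}|\mathcal Ff|^2.$$

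(c) *Let $\chi\in C_c^\infty(-a,a)$ and $d>\max_{\operatorname{supp}\chi}(a^2-x^2)^{-1/2}$. For every $A$, all $q\in\mathcal P_l$ and all $|u|\ge\max(1,dl)$,*
$$|\mathcal F(\chi q)(u)|\le C_A|u|^{-A}\|q\|_a.$$

(d) *Fix $j\in\mathbb N$. If a linear form $\ell$ on $\mathcal P_l$ satisfies $|\ell(q)|\le\zeta\|q\|_a$, then $\ell(q)=\int\kappa q$ for some $\kappa$ supported in $[-a,a]$ with $\|\kappa\|_{C^j}\le C(l+1)^C\zeta$.*

*Proof.* (a) The first claim follows by expanding in Legendre polynomials. For the second, $|e^{iuz}|\le e^{|u|\sinh t}$ on the Bernstein ellipse of parameter $e^t$. The Chebyshev series truncated at degree $k$ therefore has error at most $C_te^{|u|\sinh t-kt}$. Take $t$ small.

(b) By density, it suffices to show that the distance tends to zero when $\mathcal Ff$ is smooth and compactly supported in $|v|<1/\sqrt{1-y^2}$. Write $y=\cos\omega_0$ and $f_k(\omega)=\sqrt kf(k(\omega_0-\omega)\sin\omega_0)$. The spectrum of $f_k$ lies in $(-k,k)$. By Poisson summation,
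$$\sum_{j\in\mathbb Z}\big[f_k(\omega+2\pi j)+f_k(-\omega+2\pi j)\big]=q(\cos\omega)$$
for some $q\in\mathcal P_k$. On $[0,\pi]$, the terms other than $f_k(\omega)$ have sum tending uniformly to zero. Finally, $f_k(\omega)-\sqrt kf(k(\cos\omega-y))\to0$ in $L^2[0,\pi]$, by rescaling and dominated convergence.

(c) Expand $q$ in the polynomials $\cos(j\arccos(x/a))$, $j\le l$. The coefficients are at most $2\|q\|_a$. On the support of $\chi$, the phases $ux\pm j\arccos(x/a)$ have first derivative at least $c|u|$ in modulus, and higher derivatives $O(|u|)$. Integrate by parts repeatedly.

(d) Let $m(x)=(a^2-x^2)_+^{j+1}$, and choose $q_0\in\mathcal P_l$ with $\ell(q)=\int mq_0q$. By Markov's inequality for polynomials, $|q_0|\ge\|q_0\|_a/2$ on a subinterval of length $c(l+1)^{-2}$. Thus
$$\|q_0\|_a^2\le C(l+1)^C\int mq_0^2\le C(l+1)^C\zeta\|q_0\|_a.$$
Take $\kappa=mq_0$ and use Markov's inequality again for its derivatives. ∎

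**Lemma 3.** *For each $\eta\in(0,1)$ there is $A$ with the following property. Let $f$ be entire, with $|f(z)|\le C_0e^{|z|}$ and $C_0\ge1$. If $|f|\le\zeta\le1$ on a segment of length $R/3$ in the disc $|z|\le R$, then $|f|\le C_0e^{AR}\zeta^{1-\eta}$ on that disc.*

*Proof.* Apply the two-constants theorem in the disc $|z|<AR$ with the segment removed. Seen from $|z|\le R$, the harmonic measure of the segment tends uniformly to one as $A\to\infty$, by scaling and the recurrence of planar Brownian motion. ∎

## 3. A pilot estimator

Fix $\varepsilon\in(0,\frac12)$ and $b\in(\max(\frac12,\frac1s),1)$. Set
$$k=\lfloor(1-\varepsilon)K\rfloor,\qquad k'=(1-\varepsilon)k,\qquad U=(\log T)^b,\qquad m=\lfloor\varepsilon n\rfloor.$$
Let $\Pi$ be the orthogonal projection of $L^2(I)$ onto $\mathcal P_k$. When $\tau<\infty$,
$$\Delta U^{-s}\to0,\qquad \Delta+\log T=o(U^2),\qquad U=o(W_0).\tag{8}$$

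We use $O(T^4)$ test functions $\varphi$: the indicator of $\{0\}$, and $x\mapsto e^{zx}$ for $z\in T^{-1}(\mathbb Z+i\mathbb Z)$ with $|z|\le T$.

Split the first $m$ observations into $\lceil64\log T\rceil$ blocks of equal size $N\asymp n/\log T$, discarding any remainder. Let $\hat\varphi$ be the median of the block means of $\varphi$, taken separately for real and imaginary parts. By Chebyshev's and Hoeffding's inequalities, with probability $1-O(T^{-4})$ the choice $\mu=\nu$ satisfies all the constraints
$$|\hat\varphi-P_\mu\varphi|^2\le4\operatorname{Var}_\mu(\varphi)/N.$$

Let $\tilde\nu$ be a measurable selection from the compact set of $\mu\in\mathcal N$ satisfying these constraints. Here and below, an estimator is set to zero if its definition fails. Outside an event of probability $o(r)$, every test function satisfies
$$|P_{\tilde\nu}\varphi-P_\nu\varphi|^2\le\frac{C\log T}n\big(\operatorname{Var}_\nu\varphi+\operatorname{Var}_{\tilde\nu}\varphi\big).\tag{9}$$
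All our estimators take values in the bounded set $\mathcal N$, so this event is negligible. We condition on the first $m$ observations and treat $\tilde\nu$ as an arbitrary sequence satisfying (9). Put $h=\tilde\nu-\nu$.

**Lemma 4.**

(a) *If $\tau>0$, then $|\int hq-q(0)\lambda_h|\le n^{-\varepsilon/3}\|q\|_{L^2(I)}$ for all $q\in\mathcal P_k$. Also $|\mathcal Fh(u)-\lambda_h|\le Ce^{-ck}$ for $|u|\le k'$.*

(b) *If $\tau<\tau_2$, then for some $\eta>0$,*
$$\|\Pi h\|+\sup_{|z|\le3U}|M_h(z)|\le T^{-\eta}\sqrt r .$$

*Proof.* Put $\psi=M_h-\lambda_h$, so that $P_{\tilde\nu}e^{z\cdot}/P_\nu e^{z\cdot}=e^{\Delta\psi(z)}$.

(a) Let $u_0=\sqrt{K/\Delta}$, which tends to zero. For $0\le u\le u_0$ we have $|P_\nu e^{iu\cdot}|\ge e^{-CK}=n^{-o(1)}$. By (9), at grid points $\Delta\psi(iu)$ is within $n^{-1/2+o(1)}$ of $2\pi i\mathbb Z$. It vanishes at zero and moves by $O(1/n)$ between consecutive grid points. Hence $|\psi|\le n^{-1/2+o(1)}$ on $i[0,u_0]$.

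Lemma 3, with $\eta$ arbitrarily small, extends this bound to $|z|\le u_0$. Since $(K\Delta)^K\le n$, Cauchy's estimates give
$$\Big|\int x^jh\Big|\le j!\,u_0^{-j}n^{-1/2+o(1)}\le(K\Delta)^{j/2}n^{-1/2+o(1)}\le n^{-\varepsilon/2+o(1)}\qquad(1\le j\le k).$$
Both claims now follow from Lemma 2(a), because $k=o(\log n)$.

(b) *The intensity.* Apply (9) to the indicator of $\{0\}$. Its variance under $P_\mu$ is at most $C\min(1,\Delta)e^{-\lambda_\mu\Delta}$. Since $ne^{-\lambda\Delta}\ge T^\eta$, we obtain $\Delta\lambda_h\to0$ and
$$|\lambda_h|\le C(e^{\lambda\Delta}\log T/T)^{1/2}=T^{-(1-\tau/\tau_2)/2+o(1)}.\tag{10}$$

*The moments.* Suppose $\tau>0$, so that $K\sim\log n/(2\log\log n)$. Apply (a) to the Taylor polynomial of $e^{zx}$. For $|z|\le3U$ this gives
$$|M_h(z)|\le|\lambda_h|+Ce^{3U}\big(n^{-\varepsilon/3}+(3eU/k)^k\big)\le n^{-\eta}.\tag{11}$$
Likewise $\|\Pi h\|\le n^{-\varepsilon/3}+C^{k+1}|\lambda_h|\le n^{-\eta}$. This proves (b) when $\tau\ge\tau_1$, since then $r=n^{-o(1)}$.

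*Tilting by $\theta/2$.* Suppose $\tau<\tau_1$, and let $R=\max(U,K)=o(\log T)$. Take $t=0$ if $\tau=0$. Otherwise let $t$ be a real grid point nearest to $\theta/2$.

At grid points $z=t+iu$ with $R\le u\le2R$, the bounds (2), (8) and (10) give $\Delta M(z)\to0$ and $\Delta\psi(z)\to0$. Therefore
$$|P_{\tilde\nu}e^{z\cdot}-P_\nu e^{z\cdot}|\ge\tfrac12\Delta e^{-\lambda\Delta}|\psi(z)|.$$
If $\tau=0$, both variances in (9) are $O(\Delta)$. If $\tau>0$, then by (11) both are at most
$$Ce^{\Delta(M(2t)-\lambda)}=e^{-\lambda(1-\rho)\Delta}T^{o(1)}.$$
In either case, (6), (9) and (10) give $|M_h(z)|\le S^{1/2}T^{o(1)}$.

The derivative of $M_h$ is bounded on the segment $t+i[R,2R]$, so this bound holds on the whole segment. Lemma 3 extends it to $|z|\le3R$. By Cauchy's estimates it holds for the moments of $h$ of orders $0,\dots,k$, and by Lemma 2(a) it holds for $\|\Pi h\|$. This proves (b), because $S\le T^{-\eta}$ and $\sqrt r\asymp S^{s/(2s+1)}$. ∎

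## 4. Upper bounds

Let $\Pr$ denote restriction to $I$ followed by metric projection onto $\mathcal N$. This map is 1-Lipschitz in $L^2$. For $\nu\in\mathcal B_\delta$ and any $V\to\infty$,
$$\frac1{2\pi}\int_{|u|>V}|u|^{2s}|\mathcal F\nu|^2\le L^2+o(1).\tag{12}$$

### Estimator A, for $\tau<\tau_2$

Lemma 4(b) and (2) give $\|h\|\to0$, and show that (St) applies to $\tilde\nu$. The estimator has two branches.

**First branch.** If $K>0$ and $L^2K^{-2s}\le(1+\varepsilon)r(\tilde\nu)$, set $\hat\nu_A=\Pr\Pi\tilde\nu$. Split $\mathcal F\nu$ at $|u|=k'$. Lemma 2(a) and (12) give $\|(1-\Pi)\nu\|\le(L+o(1))k'^{-s}$. Since $\|\Pi h\|^2=o(r)$, the squared loss is at most
$$(1+o(1))(1+\varepsilon)(1-\varepsilon)^{-4s}r.$$

**Second branch.** Otherwise, let $W$ minimise (1) for $\tilde\nu$, with $K$ replaced by $(1-\varepsilon)K$. Along a subsequence using this branch we have $\alpha<\infty$. We may assume that $W/W_0\to w$, where $w$ minimises (7) with $\beta$ replaced by $\beta'=(1-\varepsilon)\beta$. By rescaling $w$, that minimum is at most $(1-\varepsilon)^{-2s}\Phi$.

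With $\gamma(x)=e^{-x^2/2}$, define
$$D=\gamma\cdot\mathcal F^{-1}\mathbf 1_{|u|\le U},\qquad G=\gamma\cdot\mathcal F^{-1}(g_W\mathbf 1_{|u|>U}),$$
$$Y(x)=\frac{e^{\lambda_{\tilde\nu}\Delta}}{(n-m)\Delta}\sum_{i>m,\ Z_i\ne0}G(x-Z_i),\qquad Q(\mu)=G*\sum_{j\ge2}\frac{\Delta^{j-1}\mu^{*j}}{j!}.$$
Multiplication by $\gamma$ convolves the Fourier transform with the standard normal density. Hence $|\mathcal FG|\le1$ everywhere, and $|\mathcal FG(u)|\le2e^{-U^2/8}$ for $|u|\le U/2$. By (2) and (8), the $L^2$ Lipschitz constant of $Q$ on $\mathcal N$ is at most
$$\sup_u|\mathcal FG(u)|\big(e^{C\Delta(1+|u|)^{-s}}-1\big)=o(1).$$

Let $\hat\nu_A$ be the unique fixed point in $\mathcal N$ of
$$\mu\mapsto\Pr\big[\Pi\tilde\nu+(1-\Pi)(D*\tilde\nu+Y-Q(\mu))\big].$$
Evaluating this map at $\nu$ gives
$$(1-o(1))\|\hat\nu_A-\nu\|\le\big\|\Pi h+(1-\Pi)(E_1+E_2+Y-\mathbb EY)\big\|_{L^2(I)},\tag{13}$$
where
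$$E_1=D*h+\mathbb EY-G*\nu-Q(\nu),\qquad E_2=(D+G)*\nu-\nu.$$

*The remainder.* We have $\mathbb EY=e^{\lambda_h\Delta}(G*\nu+Q(\nu))$, and $|\mathcal FD|\le e^{-2U^2}$ outside $[-3U,3U]$. Lemma 4(b) and (8) give $\|E_1\|^2+\|\Pi h\|^2=o(r)$.

*The bias.* For a standard normal variable $\xi$,
$$0\le1-\mathcal FD(u)-\mathcal FG(u)\le W^{-s}\,\mathbb E\big[|u+\xi|^s\mathbf 1_{|u+\xi|>U}\big].$$
The expectation is $o(1)$ for $|u|\le U/2$, and at most $(1+o(1))|u|^s$ elsewhere. By (12), $\|E_2\|^2\le(L^2+o(1))W^{-2s}$.

*The variance.* By independence,
$$\mathbb E\|(1-\Pi)(Y-\mathbb EY)\|_{L^2(I)}^2\le\frac{1+o(1)}{1-\varepsilon}\int_{\mathbb R}\sigma^2(y)\,\|(1-\Pi)G(\cdot-y)\|^2_{L^2(I)}\,dy.$$
Since $U=o(W_0)$, we can write $G(x)=\gamma(x)W_0\kappa_n(W_0x)$, where $\kappa_n\to\mathcal F^{-1}g_w$ in $L^2$. By (6), the points $y\notin I$ contribute at most
$$CS\int|x|e^{C|x|}G(x)^2dx=o(SW_0)=o(r).$$
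For $|y|<1$,
$$\limsup W_0^{-1}\|(1-\Pi)G(\cdot-y)\|_{L^2(I)}^2\le\frac1\pi\int_{\beta'/\sqrt{1-y^2}}^\infty g_w^2.$$
This follows from Lemma 2(b) if $\beta>0$, and from Plancherel's identity if $\beta=0$. The quantities on the left are uniformly bounded, so we may integrate in $y$.

Substituting these bounds in (13) yields
$$\limsup W_0^{2s}\,\mathbb E\|\hat\nu_A-\nu\|^2\le L^2w^{-2s}+\frac\alpha{(1-\varepsilon)\pi}\iint_{\Omega_{\beta'}}\varpi g_w^2\le(1-\varepsilon)^{-2s-1}\Phi .$$
Thus in both branches the risk is at most $(1+C\varepsilon+o(1))r$, with $C$ depending only on $s$.

### Estimator B, for $\tau>0$

By Lemma 4(a), $\mathcal F\tilde\nu-\lambda_{\tilde\nu}=\mathcal F\nu-\lambda+O(e^{-ck})$ on $[-k',k']$. It remains to estimate the constant $\lambda$. With $A=\{\sqrt K\le|u|\le k'\}$, put
$$\hat\lambda=-\frac{\int_A|u|^{2s}(\mathcal F\tilde\nu-\lambda_{\tilde\nu})}{\int_A|u|^{2s}},\qquad\hat\nu_B=\Pr\mathcal F^{-1}\big[(\mathcal F\tilde\nu-\lambda_{\tilde\nu}+\hat\lambda)\mathbf 1_{|u|\le k'}\big].$$
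The Cauchy–Schwarz inequality gives
$$|\hat\lambda-\lambda|^2\le\frac{2s+1+o(1)}{2k'^{\,2s+1}}\int_A|u|^{2s}|\mathcal F\nu|^2+O(e^{-ck}).$$
Therefore, by (12),
$$\|\hat\nu_B-\nu\|^2\le\frac{k'}\pi|\hat\lambda-\lambda|^2+\frac1{2\pi}\int_{|u|>k'}|\mathcal F\nu|^2+O(e^{-ck})\le(2s+1+o(1))L^2k'^{-2s}.\tag{14}$$
If $\lambda$ is known, take $\hat\lambda=\lambda$. The factor $2s+1$ then becomes $1$.

### One estimator for all scales

Use A if some increment equals zero, and B otherwise.

If $\tau<\tau_2$, the probability of using B is at most $\exp(-ne^{-\lambda\Delta})=o(r)$. If $\tau>\tau_2$, the probability of using A is at most $ne^{-\lambda\Delta}\le n^{-\eta}=o(r)$.

Choose $\delta$ so small that every $\nu\in\mathcal B_\delta$ has the following properties:

* $\nu$ is two-sided;
* $\tau\lambda_\nu-1$ has the sign of $\tau\lambda_0-1$, if the latter is nonzero;
* $\tau>\tau_1(\nu)$, if $\tau\lambda_0\ge1$.

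Recall that $r\sim L^2K^{-2s}$ when $\tau>\tau_1$. Since $\varepsilon$ is arbitrary, all the upper bounds in Theorem 1 follow. In the case $\tau\lambda_0=1$, and for known intensity with $\tau\lambda_0\ge1$, we use B alone.

## 5. Fisher information

Let $f=f_n$ satisfy $|f|\le C\nu$, and put $\bar f=f-\lambda_f\delta_0$. The derivative of $P_\nu$ in the direction $f$ is
$$\Delta\bar f*P_\nu=\Delta\big(-\lambda_fe^{-\lambda\Delta}\delta_0+e^{-\lambda\Delta}f+\bar f*p\big).$$
The Fisher information $\mathcal I_\nu(f)$ of the whole sample therefore satisfies
$$\sqrt{\mathcal I_\nu(f)}\le|\lambda_f|\Delta\sqrt{ne^{-\lambda\Delta}}+\Big(\int\frac{f^2}{\sigma^2}\Big)^{1/2}+\sqrt{n\Delta^2H},\qquad H=\int\frac{(\bar f*p)^2}p.\tag{15}$$
The next lemma shows that the last term is negligible once slightly more than $K$ moments of $f$ vanish.

**Lemma 5.**

(a) *If $\lambda_f=0$, then $H\le C\big((1+\Delta)\|f*\nu\|_1\big)^{1/2}$.*

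*Suppose now that $\Delta\to\infty$ and $\int x^jf=0$ for $1\le j\le l$.*

(b) *We have $H\le C\Delta^4\big[(C/(l\Delta))^l+e^{-c\Delta}\big]$.*

(c) *If $\tau>0$ and $l=\lceil(1+\varepsilon)K\rceil$, then*
$$n\Delta^2H\le o(1)+\frac{o(1)+C\Delta^2\lambda_f^2}S.$$

*Proof.* Let $J$ be the number of jumps in an increment $Z$. The series for $p$ gives
$$\Delta\,(\nu*p)(x)/p(x)=\mathbb E[J\mathbf 1_{J\ge2}\mid Z=x].\tag{16}$$

(a) By (16) and Jensen's inequality,
$$\int|f*p|^3/p^2\le C\Delta^{-3}\,\mathbb E[J^3\mathbf 1_{J\ge2}]\le C(1+\Delta^{-1}).$$
The series for $p$ also gives $\|f*p\|_1\le\Delta\|f*\nu\|_1$. Combine these by Cauchy–Schwarz.

*Preparation for (b) and (c).* Since $|Z|\le J$, (16) shows that the region $|x|>A\Delta$ contributes at most $C\,\mathbb E[(1+J/\Delta)^2;J>A\Delta]$ to $H$. Choose the constant $A$ so large that this is at most $e^{-\Delta}$, and in case (c) also at most $n^{-2}$.

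For $|x|\le A\Delta$, let $t=t(x)$ solve $M'(t)=x/\Delta$. Two-sidedness gives $|t|\le t_0$ for a constant $t_0>0$. Put $\Gamma(x)=e^{-tx+\Delta(M(t)-\lambda)}$. By Lemma 1 and the strict convexity of $M$,
$$p(x)\ge c\Delta^{-1/2}\Gamma(x),\qquad e^{-t_0|x|-\lambda(1-\rho)\Delta}\le\Gamma(x)\le e^{-c\Delta t^2}.\tag{17}$$
The measure $\bar f$ annihilates $\mathcal P_l$. By Taylor's formula,
$$|M_{\bar f}(z)|\le C\min\{1,(e|z|/l)^l\}\qquad(|\operatorname{Re}z|\le t_0).\tag{18}$$
Finally, along any vertical line,
$$\bar f*p(x)=\frac{e^{-\lambda\Delta}}{2\pi i}\int e^{-zx}M_{\bar f}(z)(e^{\Delta M(z)}-1)\,dz.\tag{19}$$

(b) Use the line $\operatorname{Re}z=t(x)$. By (3), (17) and (18),
$$\frac{(\bar f*p)^2}p(x)\le C\Delta^{5/2}\Big[\sup_{y\ge0}(ey/l)^{2l}e^{-c\Delta y^2}+e^{-c\Delta}\Big].$$
The supremum is at most $(C/(l\Delta))^l$. Integrate over $|x|\le A\Delta$.

(c) If $\tau=\infty$, the claim follows from (b), because $l\log(l\Delta/C)\sim(1+\varepsilon)\log n$.

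Suppose $\tau<\infty$. Then $\Delta\asymp\log n$ and $2l\log l\sim(1+\varepsilon)\log n$. Choose $\eta>0$ with $(1+\varepsilon)(1-\eta)>1$, and put $V=l^\eta$.

For $x\ge0$, deform the contour in (19) into:

* the segment $\operatorname{Re}z=t(x)$, $|\operatorname{Im}z|\le V$;
* the two rays $\operatorname{Re}z=t_0$, $|\operatorname{Im}z|\ge V$;
* the two horizontal segments joining them.

For $x<0$, use $-t_0$ in place of $t_0$.

On the three bounded segments, $|e^{-zx}|\le e^{-tx}$ and $|M(z)|\le M(t)$ for large $n$. On the horizontal segments the latter bound follows from (2). These segments contribute at most $CV(2eV/l)^l\Gamma(x)$ to (19). By (17), their contribution to $n\Delta^2H$ is at most
$$n^{1-(1+\varepsilon)(1-\eta)+o(1)}=o(1).$$

On the rays, write $u=\operatorname{Im}z$. For $V\le|u|\le l/10$ we have $|M_{\bar f}|\le Ce^{-l}$ and $\Delta|M|\le C\Delta V^{-s}=o(l)$. For $|u|>l/10$ we have $\Delta|M|\le C\Delta l^{-s}=o(1)$, since $s>1$. On this second range,
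$$|M_{\bar f}|\,|e^{\Delta M}-1|\le2\Delta|M|\,(|M_f|+|\lambda_f|).$$
By (2), Cauchy–Schwarz and Plancherel's identity, the integral of this bound is at most $C\Delta l^{-s}+C\Delta|\lambda_f|$. So the rays contribute at most
$$(o(1)+C\Delta|\lambda_f|)\,e^{-\lambda\Delta-t_0|x|}$$
to (19). By (17), their contribution to $n\Delta^2H$ is at most
$$(o(1)+C\Delta^2\lambda_f^2)\,n\Delta^{5/2}e^{-\lambda(1+\rho)\Delta}.$$
By (5), $n\Delta^{5/2}e^{-\lambda(1+\rho)\Delta}\asymp1/S$. ∎

## 6. Lower bounds

In this section $S,W_0,\varpi,\alpha,\beta,\Phi$ refer to $\nu_0$, and $l=\lceil(1+\varepsilon)K\rceil$.

### The constant 1, at every scale

**The prior.** Let $\Psi\ge0$ be a step function on rectangles, with compact support in $\Omega_\beta$, such that
$$\frac1\pi\iint v^{2s}\Psi(x,v)\,dv\,dx<L^2.\tag{20}$$
Write $\Psi(x,v)=\Psi_i(v)$ for $x$ in finitely many disjoint intervals $I_i$, and put $\varpi_i=\inf_{I_i}\varpi$. Choose $\varepsilon$ small and $a$ close to one, so that $|x|<a$ and $v>(1+2\varepsilon)\beta/\sqrt{a^2-x^2}$ on the support of $\Psi$.

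For each $i$ and each $u\in(2\pi/|I_i|)\mathbb N$ with $\Psi_i(u/W_0)>0$, take the two functions
$$\sqrt{2/|I_i|}\,\mathbf 1_{I_i}(x)\cos ux,\qquad\sqrt{2/|I_i|}\,\mathbf 1_{I_i}(x)\sin ux.$$
They form an orthonormal family $(f_j^\circ)$ of size $O(W_0)$. Below, $i$ and $u$ denote the interval and frequency belonging to the index $j$.

Let $\chi_i$ be smooth and compactly supported inside $I_i$, with $0\le\chi_i\le1$ and average greater than $1-\varepsilon$. By Lemma 2(c,d), we can correct $\chi_if_j^\circ$ to a function $f_j$ that is supported in $[-a,a]$ and orthogonal to $\mathcal P_l$. The correction is $O(W_0^{-A})$ in $C^{\lceil s\rceil}$, for every $A$. For large $n$, uniformly in $j$ and in the coefficients $\xi_j$,
$$\langle f_j,f_j^\circ\rangle\ge1-\varepsilon,\qquad|f_j|_s^2\le(1+o(1))u^{2s},\qquad\Big|\sum\xi_jf_j\Big|_s^2\le CW_0^{2s}\sum\xi_j^2.\tag{21}$$
The last bound follows from Bernstein's inequality at integer orders and interpolation. It also holds at order zero.

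Choose a smooth, symmetric, compactly supported density with variance one and Fisher information at most $1+\varepsilon$. Let the $\xi_j$ be independent, with this law rescaled to variance $W_0^{-2s-1}\Psi_i(u/W_0)$. Our prior is
$$\nu=\nu_0+h,\qquad h=\sum_j\xi_jf_j.$$

**Its support.** Surely,
$$\lambda_h=0,\qquad\|h\|_\infty\le CW_0^{1/2-s},\qquad\|h\|\le CW_0^{-s},\qquad|h|_s\le C.$$
So $\nu\ge\nu_0/2$ for large $n$, and Sections 2 and 5 apply uniformly, with a larger $\Lambda$.

If $\tau<\infty$, then $\Delta W_0^{-s}\to0$ by (8), so (St) applies. If $\tau=\infty$, then $S(\nu)\ge n$ uniformly. In either case $r(\nu)\sim\Phi W_0^{-2s}$ uniformly.

By (20) and (21), $\limsup\mathbb E|h|_s^2<L^2$. The Gram matrix of the $f_j$ for $|\cdot|_s$ has dimension $O(W_0)$ and operator norm $O(W_0^{2s})$. Hence
$$\operatorname{Var}|h|_s^2\le CW_0^{-4s-2}\cdot W_0\cdot W_0^{4s}\to0.$$
Thus $\nu\in\mathcal B_\delta$ with prior probability tending to one.

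**The information.** Uniformly on the support of the prior,
$$\mathcal I_\nu(f_j)\le W_0^{2s+1}\Big(\frac1{\alpha\varpi_i}+o(1)\Big).\tag{22}$$
For $\tau>0$, this follows from (15) and Lemma 5(c). For $\tau=0$, the primitive of $f_j$ is $O(1/W_0)$ and is supported in $I$. Since $\nu'$ is bounded in $L^1$, we get $\|f_j*\nu\|_1\le C/W_0$. Lemma 5(a) then gives $n\Delta^2H\le T^{1+o(1)}W_0^{-1/2}=o(1/S)$, and (22) again follows from (15).

**The Bayes risk.** We use the van Trees inequality [13]. For a scalar parameter with a smooth compactly supported prior, it bounds the Bayes quadratic risk of an affine functional of slope $d$ from below by
$$\frac{d^2}{\mathcal I_{\rm prior}+\mathbb E\,\mathcal I_{\rm data}}.$$
Apply it to $\langle\nu,f_j^\circ\rangle$ as a function of $\xi_j$, with the other coordinates fixed. Summing over $j$ by Bessel's inequality gives, for any estimators,
$$\liminf W_0^{2s}\,\mathbb E\|\hat\nu-\nu\|^2\ge\frac{(1-\varepsilon)^2}{(1+\varepsilon)\pi}\sum_i|I_i|\int\Big(\frac1{\Psi_i(v)}+\frac1{\alpha\varpi_i}\Big)^{-1}dv.$$

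We may project $\hat\nu$ onto an $L^2$ ball of radius $CW_0^{-s}$ containing the support of the prior. The event $\nu\notin\mathcal B_\delta$ then contributes $o(W_0^{-2s})$ to the Bayes risk. Let $\varepsilon\to0$ and refine the intervals $I_i$. The lower limit of the normalised minimax risk is at least
$$\frac1{\pi\Phi}\iint\Big(\frac1\Psi+\frac1{\alpha\varpi}\Big)^{-1}.\tag{23}$$

**Optimising $\Psi$.** If $\alpha=\infty$, concentrate $\Psi$ near $(x,v)=(0,1)$, with near equality in (20). Then (23) tends to $L^2/\Phi=1$.

If $\alpha<\infty$, let $w$ minimise (7), and set
$$\Psi^*(x,v)=\alpha\varpi(x)\big((w/v)^s-1\big)_+\quad\text{on }\Omega_\beta.$$
The first-order condition for $w$ says that $\pi^{-1}\iint v^{2s}\Psi^*=L^2$. Substituting this in (7) gives
$$\Phi=\frac\alpha\pi\iint_{\Omega_\beta}\varpi g_w=\frac1\pi\iint\Big(\frac1{\Psi^*}+\frac1{\alpha\varpi}\Big)^{-1}.$$
Approximating $\Psi^*$ from below by step functions makes (23) tend to one.

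This proves the lower bound $1$ at every scale. The prior preserves the intensity, so the bound also holds when the intensity is known.

### The constant $2s+1$, when $\tau\lambda_0>1$

We now perturb $\nu_0$ by a narrow bump at the origin. This changes the intensity but none of the moments of orders $1,\dots,l$.

Let $\mathcal F\kappa$ be smooth and even, with values in $[0,1]$, equal to one for $|v|\le1+3\varepsilon$ and zero for $|v|\ge1+4\varepsilon$. Choose $a<1$ and $\chi\in C_c^\infty(-a,a)$, equal to one near zero, such that $(1+\varepsilon)/\sqrt{a^2-x^2}<1+2\varepsilon$ on the support of $\chi$. By Lemma 2(c), for $q\in\mathcal P_l$,
$$\int\chi(x)\kappa(Kx)q(x)\,dx=\frac1{2\pi K}\int\mathcal F\kappa(u/K)\,\mathcal F(\chi q)(u)\,du=\frac{q(0)}K+O(K^{-A})\|q\|_a.$$
By Lemma 2(d), a negligible correction of $\chi(x)\kappa(Kx)$ gives a bounded function $f$, supported in $[-a,a]$, with $\int fq=q(0)/K$ for all $q\in\mathcal P_l$. It satisfies
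$$\frac{\|f\|^2}{|f|_s^2}\sim K^{-2s}\frac{\|\kappa\|^2}{|\kappa|_s^2}\ge\frac{2s+1}{(1+4\varepsilon)^{2s+1}}K^{-2s}.$$

Put $\nu_\pm=\nu_0\pm Lf/|f|_s$. Since $|f|_s\to\infty$, both lie in $\mathcal B_\delta$ for large $n$.

We have $\tau>\tau_2>\tau_1$. So $n\Delta^2e^{-\lambda\Delta}\to0$ and $\Delta^2/S(\nu)\to0$, uniformly on the segment joining $\nu_-$ and $\nu_+$. By (15) and Lemma 5(c), $\mathcal I_\nu(f)\to0$ uniformly on that segment.

The total variation distance between the two sample laws is at most the integral of $\sqrt{\mathcal I_\nu(f)}$ along the segment, so it tends to zero. By the parallelogram identity, every estimator has risk at least
$$(1-o(1))L^2\|f\|^2/|f|_s^2$$
at one of $\nu_\pm$. Since $r(\nu_\pm)\sim L^2K^{-2s}$, letting $\varepsilon\to0$ completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Take $\delta$ so small that every element of $\mathcal B_\delta$ is two-sided.

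Suppose $(\Delta_n)$ is admissible. Every subsequence has a further subsequence along which $\tau$ exists. If $\tau=0$, estimator A has risk $O(r)\to0$. If $\tau>0$, estimator B has risk $O(K^{-2s})\to0$ by (14). So the minimax risk tends to zero.

Suppose $(\Delta_n)$ is not admissible. Along a subsequence, either $T$ is bounded or $\Delta\ge n^\eta$ for some $\eta>0$.

In the first case, all increments vanish with probability bounded below, uniformly in $\nu$. Consistent estimation is therefore impossible.

In the second case, fix an integer $l>6+1/\eta$. Choose a nonzero $f\in C_c^\infty(-1,1)$ orthogonal to $\mathcal P_l$, small enough that $|f|\le\nu_0/2$ and $\nu_0\pm f\in\mathcal B_\delta$. By (5), (15) and Lemma 5(b), uniformly on the segment joining these two densities,
$$\mathcal I_\nu(f)\le Cn\Delta^6(\Delta^{-l}+e^{-c\Delta})\to0.$$
The two fixed densities $\nu_0\pm f$ are thus asymptotically indistinguishable, and no estimator is consistent at both. ∎
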